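# Exact Conditions for Liquid Democracy to Track the Truth on a Social Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liquid democracy lets voters pass their votes transitively along the edges of a social network. On a star this can make the group less accurate than direct voting, and positive results have been confined to complete graphs and a few special families. We determine on which undirected networks delegation is safe, in both standard epistemic models. For worst-case competences, we characterize the families of networks that admit a local mechanism with the *do no harm* and *positive gain* properties. The obstruction is a voter with order $\sqrt n$ neighbors of bounded degree. For independent random competences, a monotone delegation model does no harm if and only if no voter has order $n$ neighbors of bounded degree. Under symmetry and support assumptions, this guarantee survives arbitrarily strong correlation between votes. Finally, if everyone who has a better neighbor delegates, the largest maximum degree that guarantees safety is $\sqrt n$, up to a logarithmic factor.

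**Keywords:** liquid democracy, social networks, jury theorems, random graph processes

## 1. Introduction

In *liquid democracy*, a voter may cast her ballot or hand it to an acquaintance, who may hand it on together with the other ballots he holds. The hope is that ballots move toward well-informed voters. The risk, seen in deployed systems (Kling et al. 2015), is that they collect in a few hands, so that individual errors no longer average out.

Kahng et al. (2021) formalized this tension for a binary question with a correct answer. They asked for a *local* delegation mechanism that is never much less accurate than direct majority voting (*do no harm*) and is sometimes noticeably more accurate (*positive gain*). Using star-like networks, they proved that none exists.

Two lines of work responded. Berinsky et al. (2025) drew competences at random and proved both properties for three models of behavior on the complete graph. They left open other topologies, pointing out that their arguments do not extend to undirected social networks, and they left open correlated votes. Chatterjee et al. (2025) kept worst-case competences, asked which classes of graphs escape the impossibility, and gave sufficient conditions for several classes.

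The question behind all three papers is therefore unresolved: *on which social networks can decentralized delegation be trusted?* We answer it for undirected networks in both models.

### 1.1. Our Contributions and Techniques

For a network $G$ and an integer $K$, let $h_K(G)$ be the largest number of neighbors of degree at most $K$ that any one voter has. This statistic measures the largest star whose outer members have few alternatives to its center.

#### 1.1.1. Worst-Case Competences

Call a degree $d$ *safe* for a family of networks if every voter has $o(\sqrt n)$ neighbors of degree $d$. Theorem 1 shows that a local mechanism with both properties exists **if and only if** the family contains networks in which $\Omega(\sqrt n)$ voters have safe degree.

In particular, one fixed mechanism works whenever $h_K=o(\sqrt n)$ for every $K$ and there are no isolated voters. This includes all regular networks, all networks of maximum degree $o(\sqrt n)$, and all networks whose minimum degree tends to infinity, however slowly. The impossibility also disappears if voters know $n$ (Corollary 1).

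#### 1.1.2. Random Competences

Theorem 2 treats every *monotone* model: more competent voters are no more likely to delegate and no less likely to be chosen. Outside the boundary case of mean competence $1/2$, such a model does no harm **if and only if** $h_K=o(n)$ for every $K$. The condition is the same for all models. Under mild strictness assumptions, it also gives positive gain and covers the boundary case. The three main theorems of Berinsky et al. are special cases on the complete graph.

Their proofs use urns and branching processes, which are unavailable on a general network. We instead group the randomness by the *recipient* of a delegation. Changing one voter's data then affects only the ballots that pass through her.

#### 1.1.3. Correlated Votes

Theorem 3 extends do no harm to votes with an arbitrary dependence structure on vertex-transitive networks, including the complete graph. For exchangeable dependence, it extends to the networks of Theorem 2. The competence distribution must have $0$ and $1$ in its support.

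#### 1.1.4. Universal Delegation

Suppose that everyone with a more competent neighbor delegates to a random such neighbor. On the complete graph this produces a dictator. Theorem 4 shows that it is safe on every network of maximum degree at most $\sqrt n/\log n$, and that it can fail at degree about $\sqrt n\log n$. The proof compares the route of a ballot with a backward random walk and controls the likelihood ratio by a martingale.

### 1.2. Related Work

The two models are due to Kahng et al. (2021) and Berinsky et al. (2025). From the latter we also take the general plan of combining a bound on weights with an increase in mean competence, obtained from a correlation inequality. Caragiannis and Micha (2019) strengthen the negative results. Kahng et al. and Gölz et al. (2018) limit weights by central coordination.

The closest work to Theorem 1 is that of Chatterjee et al. (2025). They treat complete graphs, random regular graphs, and graphs with polynomial bounds on the maximum or minimum degree, and they also study a stronger form of positive gain. Our mechanism is one of their threshold rules, restricted to safe degrees. The exact condition and its necessity are new.

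Gilbert et al. (2026) study correlation through a binary public signal, which may reorder voters' competences. Our dependence is far more general but preserves that order, so the results are incomparable. Häggström et al. (2006) prove a law of large numbers for weighted majorities. Grossi et al. (2026) express expected voting weight as a random-walk centrality. Our characterizations are analogous to the one that Golub and Jackson (2010) give for wise crowds under repeated averaging.

## 2. Model

A *network* is a simple undirected graph on $[n]$. Voter $v$ has neighborhood $N(v)$, degree $d_v$, and *competence* $p_v\in[0,1]$. Her vote is $\sigma_v=1$ (correct) if $Z_v\le p_v$, and $\sigma_v=-1$ otherwise. The $Z_v$ are uniform on $[0,1]$ and independent of competences and delegations. Except in Section 5, they are mutually independent.

**Delegations.** Given the competences, voters decide independently. Voter $u$ delegates to $v\in N(u)$ with probability $\pi(u,v)$, and otherwise she is a *guru*. The *path* of $u$ starts at $u$ and follows delegations until it reaches a guru or is about to repeat a voter. In the second case the ballot is discarded, as in LiquidFeedback (see Remark 1).

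The *weight* $w_v$ of a guru is the number of paths ending at her. Other voters have weight $0$. Put
$$S=\sum_v\sigma_v,\qquad L=\sum_v w_v\sigma_v,\qquad W=\sum_v w_v^2 .$$
Direct democracy is correct if $S>0$, and liquid democracy is correct if $L>0$. The *gain* of an instance is $\mathbb P[L>0]-\mathbb P[S>0]$.

**Worst-case competences.** Fix $\beta\in(0,1/2)$. A *family* $\mathcal G$ specifies a nonempty set $\mathcal G_n$ of networks for each $n$. Given a gap $\alpha\in(0,1-2\beta)$, voter $u$ *approves* a neighbor $v$ if $p_v>p_u+\alpha$. An instance consists of a network in $\mathcal G_n$, competences in $[\beta,1-\beta]$, and an ordering of each voter's approved neighbors.

A *local mechanism* is a table of probabilities $\rho(d,a,i)$ for $1\le i\le a\le d$. A voter with $d$ neighbors, $a$ of them approved, delegates to the $i$th approved one with probability $\rho(d,a,i)$, and otherwise votes. The gain averages over these choices.

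**Definition 1.** A local mechanism satisfies *do no harm* on $\mathcal G$ if $\liminf_n\inf\operatorname{gain}\ge0$ for every $\alpha$. It satisfies *positive gain* if $\liminf_n\sup\operatorname{gain}>0$ for every $\alpha$. The infimum and supremum range over instances with $n$ voters.

**Random competences.** Fix networks $(G_n)$, and draw the competences independently from a continuous distribution $\mathcal D$ with mean $\mu$. A *model* $M=(q,\varphi)$ consists of measurable functions $q:[0,1]\to[0,1]$ and $\varphi:[0,1]^2\to[0,\infty)$. With probability $q(p_u)$, voter $u$ delegates to a neighbor $v$ chosen proportionally to $\varphi(p_u,p_v)$. If all these values vanish, she votes. An instance now consists of the competences and the realized delegations.

**Definition 2.** A model satisfies *probabilistic do no harm* for $\mathcal D$ if $\mathbb P[\operatorname{gain}\ge-\varepsilon]\to1$ for all $\varepsilon>0$. It satisfies *probabilistic positive gain* if, for some continuous $\mathcal D$, $\mathbb P[\operatorname{gain}\ge1-\varepsilon]\to1$ for all $\varepsilon>0$.

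By Markov's inequality, the first property holds if unconditionally $\mathbb P[S>0\ge L]\to0$. The second holds if $\mathbb P[L>0\ge S]\to1$.

**Standard tools.** We use three classical inequalities.

- *Berry–Esseen.* The distribution function of a sum of independent $\pm1$ variables with total variance $s^2$ is uniformly within $O(1/s)$ of the normal one with the same mean and variance.
- *Efron–Stein* (Efron and Stein 1981, Steele 1986). If $F$ is a bounded function of independent variables and $F^{(i)}$ is its value after resampling the $i$th, then $\operatorname{Var}F\le\frac12\sum_i\mathbb E(F-F^{(i)})^2$.
- *Harris* (1960). Bounded, coordinatewise nondecreasing functions of independent real variables have nonnegative covariance.

### 2.1. Core Lemmas

The first lemma says that on an undirected network, a few random steps can concentrate mass only at the center of a star.

**Lemma 1 (Spreading).** *Let $A\subseteq[n]$, and let $B$ be a set of non-isolated voters. Define $f_0=\mathbf 1_A$ and*
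$$f_{j+1}(v)=\sum_{u\in N(v)\cap B}\frac{f_j(u)}{d_u}.$$
*Suppose that every voter has at most $h$ neighbors in $B$ of degree at most $K$. Then $\sum_v f_j(v)\le|A|$ for all $j$, and $f_j(v)\le h+|A|/K$ for $j\ge1$.*

*Proof.* The recursion does not increase the total mass. By induction, $f_j(u)\le d_u$ for every non-isolated $u$, since each term of the recursion is then at most $1$. Hence the neighbors of degree at most $K$ contribute at most $h$ to $f_{j+1}(v)$. The others contribute at most $\sum_uf_j(u)/K$. ∎

For a sequence $\gamma=(v_0,\dots,v_j)$ of distinct voters, $\pi(\gamma)=\prod_{i<j}\pi(v_i,v_{i+1})$ is the probability that the path of $v_0$ begins with $\gamma$.

**Lemma 2 (Collisions).** *Fix the competences and a set $\Gamma$ of such sequences that is closed under taking nonempty prefixes. Let $F(v)$ be the sum of $\pi(\gamma)$ over the $\gamma\in\Gamma$ that end at $v$. Let $w_v^\Gamma$ count the paths in $\Gamma$ that end at a guru $v$, and let $n_\Gamma$ count the paths outside $\Gamma$. Then*
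$$\mathbb E\sum_v(w_v^\Gamma)^2\le\sum_vF(v)^2,\qquad W\le\sum_v(w_v^\Gamma)^2+2n\,n_\Gamma .$$

*Proof.* Suppose that the paths of $u$ and $u'$ lie in $\Gamma$ and end at the same guru. Let $v$ be the first voter on the path of $u$ that also lies on the path of $u'$. The two prefixes $\gamma,\gamma'$ ending at $v$ share only $v$. They therefore involve the decisions of disjoint sets of voters, and occur together with probability $\pi(\gamma)\pi(\gamma')$. Summing over $v,\gamma,\gamma'$ proves the first bound. The second follows from $w_v^2-(w_v^\Gamma)^2\le2n(w_v-w_v^\Gamma)$. ∎

**Lemma 3 (Heavy voters).** *Let $0<c\le1$, and let $\mathcal D$ be uniform on $[1/2,\,1/2+c/16]$. If $\mathbb P[\max_vw_v\ge cn]\ge c$ for infinitely many $n$, then probabilistic do no harm fails for $\mathcal D$.*

*Proof.* Fix an instance with $w_v\ge cn$. Define $L'$ as $L$, but with every competence replaced by $1/2$ and the weights unchanged. With probability at least $1/4$, the vote of $v$ in $L'$ is wrong and the other terms have nonpositive sum, so $L'\le-cn$.

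The difference $L-L'$ is nonnegative with mean at most $cn/8$, so it exceeds $cn$ with probability at most $1/8$. Thus $\mathbb P[L\le0]\ge1/8$ on this instance. Since $\mu>1/2$, direct democracy is correct with probability tending to $1$. ∎

## 3. Local Mechanisms with Worst-Case Competences

A degree $d\ge1$ is *safe* for $\mathcal G$ if
$$\max_{G\in\mathcal G_n}\ \max_v\ \bigl|\{u\in N(v):d_u=d\}\bigr|=o(\sqrt n).$$
Let $s_n$ be the largest number of voters of safe degree in a network of $\mathcal G_n$. In the *majority mechanism*, a voter delegates exactly when her degree is safe and she approves at least half of her neighbors. She then chooses an approved neighbor uniformly.

**Theorem 1 (Worst-Case Dichotomy).** *The following hold for every family $\mathcal G$.*

1. *The majority mechanism satisfies do no harm.*
2. *A local mechanism that satisfies do no harm never lets a voter of unsafe degree delegate.*
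3. *Some local mechanism satisfies both do no harm and positive gain if and only if $\liminf_ns_n/\sqrt n>0$. In that case the majority mechanism does.*

For the family of all networks, the graphs $K_{d,n-d}$ make every degree unsafe. This recovers the impossibility of Kahng et al. in the present formulation.

*Proof.*

*The majority mechanism does no harm.* Fix $\alpha$ and an instance. The set $A$ of delegators is deterministic; put $m=|A|$. There are no cycles, and paths have at most $\ell=\lfloor1/\alpha\rfloor$ steps. Also $\pi(u,v)\le2/d_u$.

Apply Lemma 1 with $B=A$, and let $\Gamma$ consist of all sequences that start in $A$. For each fixed $K$, the parameter $h$ is $o(\sqrt n)$, uniformly over instances. We have
$$F(v)\le\sum_{j\le\ell}2^jf_j(v)\le1+2^{\ell+1}(h+m/K),\qquad\sum_vF(v)\le(\ell+1)m .$$
Every guru has $w_v-1=w_v^\Gamma$, so Lemma 2 gives
$$\frac{\mathbb E\sum_v(w_v-1)^2}{n+m^2}\le C_\alpha\frac{m(1+h+m/K)}{n+m^2}\le C_\alpha\Bigl(\frac{1+h}{\sqrt n}+\frac1K\Bigr).\tag{1}$$
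Letting first $n$ and then $K$ tend to infinity shows that the left side tends to $0$ uniformly.

Given the delegations, $L-S=\sum_v(w_v-1)\sigma_v$ has mean at least $2\alpha m$ and variance at most $\sum_v(w_v-1)^2$. By Chebyshev's inequality and (1), for every fixed $\varepsilon>0$,
$$\mathbb P\bigl[L-S\le\alpha m-\varepsilon\sqrt n\bigr]\le\frac{\mathbb E\sum_v(w_v-1)^2}{(\alpha m+\varepsilon\sqrt n)^2}\to0\tag{2}$$
uniformly over instances. Since $\operatorname{Var}S\ge4\beta(1-\beta)n$, Berry–Esseen gives
$$\mathbb P[S>0\ge L]\le\mathbb P[0<S\le\varepsilon\sqrt n]+o(1)\le C_\beta\,\varepsilon+o(1).$$
This proves part 1.

*Positive gain.* Suppose that $s_n\ge8c\sqrt n$ for large $n$, and take a network attaining $s_n$. Give each voter competence $\beta$ or $1-\beta$ by an independent fair coin. Each voter of safe degree then delegates with probability at least $1/4$, so $m\ge s_n/8$ with probability at least $1/7$. By Chebyshev's inequality, the number of low voters is within $2\sqrt n$ of $n/2$ with probability at least $15/16$.

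Hence some instance has $m\ge c\sqrt n$ and $|\mathbb ES|\le4\sqrt n$. Applying (2) with $\varepsilon=\alpha c/2$ shows that its gain is at least
$$\mathbb P[-\varepsilon\sqrt n\le S\le0]-o(1).$$
By Berry–Esseen, this is bounded away from $0$.

*Unsafe degrees.* Suppose that $d$ is unsafe and $\rho:=\rho(d,a,i)>0$. For some $c>0$ and infinitely many $n$, a network of $\mathcal G_n$ has a voter $v$ with at least $c\sqrt n$ neighbors of degree $d$. Among these neighbors, choose an independent set $I$ of size $\lceil c\sqrt n/(d+1)\rceil$.

Mark each voter outside $I\cup\{v\}$ independently with probability $1/2$. Each $u\in I$ has exactly $d-a$ marked neighbors with probability at least $2^{-d}$. Fix a marking for which the set $A$ of such $u$ has size at least $2^{-d}|I|$. Let $B$ consist of $A$ and its neighbors, and unmark everyone outside $B$. Then
$$c_1\sqrt n\le|A|\le|B|\le c_2\sqrt n,$$
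where $c_1,c_2>0$ depend only on $c$ and $d$.

Put $z=c_2+1$ and $b=1/2+z/(2\sqrt n)$. Assign competence $b-3\alpha/2$ to $A$, competence $b-3\alpha/4$ to the marked voters, and competence $b$ to everyone else. These values lie in $[\beta,1-\beta]$ for small $\alpha$ and large $n$. Only members of $A$ approve anyone. Each approves exactly $a$ neighbors, one of whom is $v$. Put $v$ in position $i$ of every list.

All delegation takes place inside $B$. Define
$$Y=n^{-1/2}\sum_{u\in B}w_u\sigma_u,\qquad Y'=n^{-1/2}\sum_{u\in B}\sigma_u .$$
Both are bounded by $c_2$ in absolute value, and both have mean at most $3\alpha c_2+o(1)$ in absolute value. Moreover $\operatorname{Var}Y'=o(1)$, whereas conditioning on the delegations gives
$$\operatorname{Var}Y\ge4b(1-b)\,\mathbb E[w_v^2]/n\ge\rho^2c_1^2-o(1).$$

The sum of the votes outside $B$, divided by $\sqrt n$, is independent of $(Y,Y')$ and converges in law to $N(z,1)$. Writing $\Phi$ for the standard normal distribution function, the gain is therefore
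$$\mathbb E\,\Phi(z+Y)-\Phi(z+\mathbb EY')+o(1).$$
On $[1,2c_2+1]$ we have $\Phi''\le-2\kappa$ for some $\kappa>0$ depending only on $c_2$. Thus $\mathbb E\Phi(z+Y)\le\Phi(z+\mathbb EY)-\kappa\operatorname{Var}Y$, and
$$\operatorname{gain}\le6\alpha c_2-\kappa\rho^2c_1^2+o(1).$$
For small $\alpha$, this violates do no harm. Part 2 follows.

*Necessity in part 3.* By part 2, a mechanism that does no harm lets at most $s_n$ voters delegate. Then $|L-S|\le2s_n$, and the gain is at most $\mathbb P[|S|\le2s_n]=O((s_n+1)/\sqrt n)$. Positive gain thus requires $\liminf s_n/\sqrt n>0$. ∎

The same argument shows that the impossibility depends on the mechanism not knowing the size of the electorate.

**Corollary 1.** *Let $K_n\to\infty$ with $K_n\le n/2$. Suppose that a voter delegates to a uniformly random approved neighbor exactly when she has at least $K_n$ of them. This rule satisfies do no harm and positive gain on the family of all networks.*

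*Proof.* Now $\pi(u,v)\le1/K_n$, so $F(v)\le1+\ell m/K_n$. The left side of (1) again tends to $0$, which gives (2) and do no harm. For positive gain, use the complete graph with $\lfloor n/2\rfloor$ voters of competence $\beta$ and the rest of competence $1-\beta$. ∎

## 4. Monotone Delegation Models

**Definition 3.** A model $(q,\varphi)$ is *monotone* if the following hold.

- The function $q$ is nonincreasing, and $0<q(x)<1$ for $0<x<1$.
- The function $\varphi(x,y)$ is nondecreasing in $y$, and is positive when $y>x$.
- If $\varphi(x,y)=0$, then $\varphi(x',y)=0$ for all $x'>x$.

It is *strict* if, in addition, either (i) $q$ is strictly decreasing, or (ii) $q(0)<1$ and $\varphi(t,x')>\varphi(t,x)$ whenever $x<t<x'$.

The upward, confidence-based, and general continuous models of Berinsky et al. are all strict. Let $n_2$ be the number of voters with at least two neighbors.

**Theorem 2 (Random Competences).** *For every monotone model and every sequence $(G_n)$, the following are equivalent.*

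- *(a) $h_K(G_n)=o(n)$ for every fixed $K$.*
- *(b) $\max_vw_v/n\to0$ in probability for every continuous $\mathcal D$.*
- *(c) Probabilistic do no harm holds for every continuous $\mathcal D$ with $\mu\ne1/2$.*

*If these hold, the model is strict, and $n_2=\Omega(n)$, then probabilistic do no harm holds for every continuous $\mathcal D$, and probabilistic positive gain holds as well.*

We generate the delegations as follows. Each voter $u$ has an independent uniform *coin* $U_u$, and each ordered pair of neighbors has an independent standard exponential *clock* $E_{uv}$. Voter $u$ votes if $U_u>q(p_u)$ or if $\varphi(p_u,p_v)=0$ for all $v\in N(u)$. Otherwise she delegates to the neighbor minimizing $E_{uv}/\varphi(p_u,p_v)$. This produces the required law.

Let $\bar q=\mathbb E\,q(p_v)<1$, and let $T_v$ be the number of paths that visit $v$.

**Lemma 4.** *In a monotone model, on any network:*

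1. *For all $u$ and $v$, the event that the path of $u$ ends at the guru $v$ is nondecreasing in $p_v$.*
2. *$\mathbb Ew_v\ge1-\bar q$ and $\mathbb E\sum_vT_v\le n/(1-\bar q)$.*
3. *$\operatorname{Var}L\le8\,\mathbb EW/(1-\bar q)$. The same bound holds conditionally on any value of $(Z_v)_v$.*

*Proof.* Raise $p_v$ and keep everything else fixed. Every other voter either keeps her decision or switches to $v$. If $v$ was a guru, she remains one. This proves part 1, and also shows that $T_v$ is nondecreasing in $p_v$.

The variable $T_v$ does not depend on $U_v$, and $w_v=T_v$ when $U_v>q(p_v)$. Harris's inequality in the variable $p_v$ gives, for $r=1,2$,
$$\mathbb Ew_v^r\ge\mathbb E\bigl[T_v^r(1-q(p_v))\bigr]\ge(1-\bar q)\,\mathbb ET_v^r.\tag{3}$$
Part 2 follows, because $T_v\ge1$ and $\sum_vw_v\le n$.

For part 3, consider the independent blocks
$$\xi_v=\bigl(p_v,\;U_v,\;Z_v,\;(E_{uv})_{u\in N(v)}\bigr),$$
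omitting $Z_v$ in the conditional case. Resampling $\xi_v$ changes the decision of another voter only if she delegates to $v$ before or after the change. A path that avoids $v$ in both configurations is therefore unchanged, and so is its contribution to $L$.

It follows that $|L-L^{(v)}|\le2(T_v+T_v')$, where $T_v'$ is the resampled value. Efron–Stein gives $\operatorname{Var}L\le8\sum_v\mathbb ET_v^2$. Now apply (3) with $r=2$. ∎

**Lemma 5.** *Condition (a) implies $\mathbb EW=o(n^2)$.*

*Proof.* Call $u$ *$K$-even* if $\pi(u,v)\le K/d_u$ for all $v\in N(u)$. This property depends only on the competences. Let $\varepsilon(K)$ be the supremum, over all degrees, of the probability that a voter of that degree is not $K$-even.

We claim that $\varepsilon(K)\to0$ as $K\to\infty$. Condition on $p_u=x$, and let $Y_1,Y_2,\dots$ be independent samples from $\mathcal D$. If $\mathbb E\varphi(x,Y_1)=0$, then $u$ almost surely votes. Otherwise, voters of degree at most $K$ are always $K$-even, and for any larger degree the failure probability is at most
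$$\mathbb P\Bigl[\inf_{d>K}\frac1d\sum_{i\le d}\varphi(x,Y_i)<\frac{\varphi(x,1)}K\Bigr].$$
This tends to $0$ by the strong law of large numbers. Dominated convergence in $x$ proves the claim.

Fix $k$, and successively choose $K_0,\dots,K_k\ge1$ such that
$$K_0\cdots K_{j-1}\,\varepsilon(K_j)\le k^{-2}.$$
Let $\Gamma$ consist of the sequences $(v_0,\dots,v_j)$ with $j\le k$ in which each $v_i$ is $K_i$-even. Define $f_j$ as in Lemma 1, with $A=[n]$ and with $B$ the set of non-isolated voters.

Given the competences, consider the paths that reach $u$ at step $j$ and whose voter at each step $i<j$ is $K_i$-even. Their expected number is at most $K_0\cdots K_{j-1}f_j(u)$. This bound does not depend on the competences. Hence the expected number of paths whose first uneven voter occurs at step $j$ is at most
$$K_0\cdots K_{j-1}\sum_uf_j(u)\,\varepsilon(K_j)\le n/k^2 .$$
By Lemma 4(2), the expected number of paths with more than $k$ steps is at most $n/((1-\bar q)k)$. Therefore $\mathbb En_\Gamma=O(n/k)$.

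By Lemma 1, for every $K$,
$$F(v)\le K_0\cdots K_k\bigl(1+k\,(h_K(G_n)+n/K)\bigr).$$
So (a) gives a deterministic bound $\max_vF(v)=o(n)$. Since $\sum_vF(v)\le(k+1)n$, Lemma 2 yields $\limsup\mathbb EW/n^2=O(1/k)$. Finally, let $k\to\infty$. ∎

**Lemma 6.** *In a monotone model, $\operatorname{Cov}(w_v,g(p_v))\ge0$ for every nondecreasing $g:[0,1]\to\mathbb R$.*

*Suppose that the model is strict and that $\mathcal D$ gives positive mass to each of $[0,x]$, $(x,x')$ and $[x',1]$. Then there are numbers $a_v\ge0$ with $\sum_va_v=n_2$, and a constant $c>0$ depending only on $M,\mathcal D,x,x'$, such that for every such $g$,*
$$\operatorname{Cov}(w_v,g(p_v))\ge c\,a_v\,(g(x')-g(x)).\tag{4}$$
*For every continuous distribution $\mathcal D'\ge\mathcal D/2$, the same bound holds with $c/16$.*

*Proof.* By Lemma 4(1), the function $\omega_v(t)=\mathbb E[w_v\mid p_v=t]$ is nondecreasing. For independent $Y,Y'\sim\mathcal D$, the covariance equals
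$$\mathbb E\bigl[(\omega_v(Y')-\omega_v(Y))(g(Y')-g(Y));\,Y<Y'\bigr].$$
It is thus nonnegative, and it is at least
$$\mathcal D[0,x]\,\mathcal D[x',1]\,(\omega_v(x')-\omega_v(x))\,(g(x')-g(x)).$$
Raising $p_v$ from $x$ to $x'$ loses no ballots for $v$. It remains to exhibit ballots that she gains.

In case (i), let $a_v=\mathbf 1\{d_v\ge2\}$. Voter $v$ gains her own ballot if $q(x')<U_v\le q(x)$ and a fixed neighbor has competence at least $x'$. This has probability $(q(x)-q(x'))\,\mathcal D[x',1]$.

In case (ii), let $a_v=\sum_{u\in N(v),\,d_u\ge2}1/d_u$, and fix one such $u$. Suppose that $p_u=t\in(x,x')$ and that a fixed neighbor of $u$ other than $v$ has competence at least $x'$. Write
$$\phi=\varphi(t,x),\qquad\phi'=\varphi(t,x'),\qquad\Sigma=\sum_{v'\in N(u)\setminus\{v\}}\varphi(t,p_{v'})\ge\phi'.$$
Given the competences, $u$ switches from another neighbor to $v$ with probability
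$$q(t)\,\frac{(\phi'-\phi)\Sigma}{(\phi'+\Sigma)(\phi+\Sigma)}\ge\frac{q(t)(\phi'-\phi)}{2d_u\,\varphi(t,1)} .$$
Independently, with probability $(1-q(0))^2$, the coins of $v$ and of the former delegate both exceed $q(0)$. Both are then gurus, so $v$ gains the ballot of $u$. Summing over $u$,
$$\omega_v(x')-\omega_v(x)\ge a_v(1-q(0))^2\,\mathcal D[x',1]\int_{(x,x')}\frac{q(t)\bigl(\varphi(t,x')-\varphi(t,x)\bigr)}{2\varphi(t,1)}\,\mathcal D(dt).$$

In both cases $c$ is positive. It is a constant times at most four integrals of nonnegative functions against $\mathcal D$, which gives the last assertion. ∎

*Proof of Theorem 2.*

*Sufficiency.* Lemma 5 shows that (a) implies (b). Assume (b). Since $W\le n\max_vw_v$, Lemma 4(3) gives $\operatorname{Var}L=o(n^2)$. Also
$$\mathbb EL=(2\mu-1)\sum_v\mathbb Ew_v+\sum_v\operatorname{Cov}(w_v,2p_v).\tag{5}$$
If $\mu>1/2$, then $\mathbb EL\ge(2\mu-1)(1-\bar q)n$, so $\mathbb P[L>0]\to1$. If $\mu<1/2$, then $\mathbb P[S>0]\to0$. This proves (c).

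Now let the model be strict and let $n_2=\Omega(n)$. By (4), the last sum in (5) is $\Omega(n)$, which settles the case $\mu=1/2$. For positive gain, take
$$\mathcal D_t=(1-t)\,\mathcal U[0,1]+t\,\mathcal U[0,1/2],\qquad0<t\le1/2,$$
where $\mathcal U$ denotes the uniform distribution. Its mean is $1/2-t/4$, and $\mathcal D_t\ge\mathcal U[0,1]/2$. By Lemma 6, $\mathbb EL\ge(c'-t/2)n$ with $c'>0$ independent of $t$. For small $t$, therefore, $\mathbb P[L>0\ge S]\to1$.

*Necessity.* Suppose that, for infinitely many $n$, some voter $v$ has at least $c_0n$ neighbors of degree at most $K$. Let $\mathcal D$ be any continuous distribution on $[1/2,3/4]$.

Each such neighbor $u$ delegates with probability at least $q(3/4)/2$. By symmetry among her neighbors, she delegates to $v$ with probability at least $q(3/4)/(2K)$. Independently, $U_v>q(1/2)$ with probability $1-q(1/2)$, and then $v$ is a guru. Hence $\mathbb Ew_v\ge2cn$, where
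$$c=\frac{c_0\,q(3/4)\,(1-q(1/2))}{4K}$$
does not depend on $\mathcal D$. Since $w_v\le n$, we get $\mathbb P[w_v\ge cn]\ge c$. Thus (b) fails, and (c) fails by Lemma 3. ∎

**Remark 1.** Berinsky et al. count ballots that enter cycles as wrong. The conclusions of Theorem 2 also hold under that convention if delegation is acyclic or if the minimum degree $d_{\min}$ tends to infinity.

Indeed, in the proof of Lemma 5, the expected number of paths in $\Gamma$ that close a cycle is at most $n\sum_{j\le k}jK_j/d_{\min}$. So only $o(n)$ ballots enter cycles in expectation. Every positive margin established above is linear in $n$, and counting these ballots as wrong can only increase harm. Taking $G_n$ complete recovers their Theorems 1–3.

## 5. Correlated Votes

We now allow $Z=(Z_v)_v$ to have any joint law with uniform marginals, which may vary with $n$. It remains independent of competences and delegations. Voter $v$ is still correct with probability $p_v$, but errors may be driven by common shocks or shared sources. Neither voting system need be correct with high probability. The next theorem says that liquid democracy nevertheless succeeds essentially whenever direct democracy does.

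**Theorem 3 (Correlated Votes).** *Let the model be strict, let $(G_n)$ satisfy condition (a) with $n_2=\Omega(n)$, and let $\mathcal D$ be continuous with $0$ and $1$ in its support. Suppose that, for each $n$, either $G_n$ is vertex-transitive or $Z$ is exchangeable. Then*
$$\mathbb P[S>0\ge L]\to0 .$$
*In particular, probabilistic do no harm holds.*

*Proof.* Condition on $Z$. Then $\sigma_v=g_v(p_v)$ for the nondecreasing function $g_v(x)=2\cdot\mathbf 1\{x\ge Z_v\}-1$. Let $s_v=2\mathcal D[Z_v,1]-1$ be its mean. Put $\bar w=\frac1n\sum_v\mathbb Ew_v>0$ and $e_v=\mathbb Ew_v-\bar w$.

By Lemmas 4 and 5, the conditional variances of $L$ and $S$ are $o(n^2)$, uniformly in $Z$. Hence
$$L-\bar wS=\sum_ve_vs_v+\sum_v\operatorname{Cov}(w_v,g_v(p_v)\mid Z)+o_{\mathbb P}(n).\tag{6}$$

If $G_n$ is vertex-transitive, every $e_v$ vanishes. If $Z$ is exchangeable, then $\sum_ve_v=0$ gives
$$\mathbb E\Bigl(\sum_ve_vs_v\Bigr)^2=\bigl(\mathbb Es_1^2-\mathbb Es_1s_2\bigr)\sum_ve_v^2\le2\,\mathbb EW=o(n^2).$$
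In either case, the first sum in (6) is $o_{\mathbb P}(n)$.

Fix a small $\delta>0$, and apply (4) with $x=\delta$ and $x'=1-\delta$. The second sum in (6) is at least
$$2c\sum_va_v\mathbf 1\{\delta<Z_v\le1-\delta\}.$$
The marginals of $Z$ are uniform, so by Markov's inequality this is at least $cn_2$ with probability at least $1-4\delta$. Thus $L>\bar wS$ with probability at least $1-4\delta-o(1)$. Let $\delta\to0$. ∎

## 6. Universal Upward Delegation

So far, with random competences, paths were short because each voter had a chance of voting. In the *universal upward model*, $q\equiv1$ and $\varphi(x,y)=\mathbf 1\{y>x\}$. A ballot now stops only at a voter who is more competent than all her neighbors.

**Theorem 4 (Universal Delegation).** *In the universal upward model:*

1. *If $G_n$ has maximum degree at most $\sqrt n/\log n$, then $\max_vw_v/n\to0$ in probability. If, moreover, $\Omega(n)$ voters are non-isolated, then probabilistic do no harm holds for every continuous $\mathcal D$, and probabilistic positive gain holds.*
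2. *There are networks of maximum degree $(1+o(1))\sqrt n\log n$ on which probabilistic do no harm fails.*

The main step is a bound that holds on every graph.

**Lemma 7.** *For every $\delta\in(0,1)$ there is a constant $C$ such that, for all $\Delta\ge16$ and all networks of maximum degree at most $\Delta$,*
$$\mathbb EW\le8\delta n^2+n\Delta^2(2+\log\Delta)\exp\bigl(C\sqrt{\log\log\Delta}\bigr).$$

*Proof.* Only the order of the competences matters. Replace them by independent uniform labels $y(v)\in(0,1)$, with smaller labels being better. Let $b(v)$ be the number of better neighbors of $v$.

Let $X_0,\dots,X_\tau$ be the path of a uniformly random voter. Write $y_i=y(X_i)$, $y_{-1}=1$, and $b_i=b(X_i)$. Define
$$r_i=1+\bigl|\{u\in N(X_i):y(u)<y_{i-1}\}\bigr|.$$
Thus $r_0=d_{X_0}+1$. For $i\ge1$, $r_i$ is the rank of $X_{i-1}$ among the neighbors of $X_i$, counting from the best. We use the same notation for any sequence $\gamma$ with $\pi(\gamma)>0$. Put $\psi(r)=r(r+1)$.

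*Step 1: A backward walk.* Fix the labels. From a voter $x$, move to her neighbor of rank $r\in\{b(x)+1,\dots,d_x\}$ with probability $(b(x)+1)/\psi(r)$. Stop with the remaining probability, which telescopes to $(b(x)+1)/(d_x+1)$.

Started at the last voter of $\gamma=(v_0,\dots,v_j)$, this walk retraces $\gamma$ and then stops with probability
$$Q(\gamma)=\frac{b_0+1}{r_0}\prod_{i=1}^j\frac{b_i+1}{\psi(r_i)} .$$
The values $Q(\gamma)$ sum to $1$ over the sequences with a given last voter. Since $\pi(\gamma)=\prod_{i<j}1/b_i$,
$$\frac{\pi(\gamma)}{Q(\gamma)}\le R_j:=\psi(r_j)\prod_{i<j}\frac{\psi(r_i)}{\psi(b_i)} .$$
Let $\Gamma$ consist of the sequences for which $R_0,\dots,R_j$ are all at most a number $\Lambda$, to be chosen below. Then $F(v)\le\Lambda$ for every $v$, and $\mathbb E\sum_vF(v)\le n\,\mathbb E(\tau+1)$. Lemma 2 gives
$$\mathbb EW\le n\Lambda\,\mathbb E(\tau+1)+2n^2\,\mathbb P\Bigl[\max_{j\le\tau}R_j>\Lambda\Bigr].\tag{7}$$

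To estimate $R_j$, put $\theta_i=y_i/y_{i-1}$ and write
$$R_j=\frac{\psi(r_j)}{y_{j-1}^2}\exp\Bigl(\sum_{i<j}\zeta_i\Bigr),\qquad\zeta_i=\log\frac{\psi(r_i)\,\theta_i^2}{\psi(b_i)}.\tag{8}$$
We set $\zeta_i=0$ for $i\ge\tau$.

*Step 2: The law of one step.* On $\{\tau\ge i\}$, let $\mathcal F_i$ reveal $X_0,\dots,X_i$, the set $H_i=\{u:y(u)<y_{i-1}\}$, and all labels outside $H_i$. The probability of a given prefix $X_0,\dots,X_i$ depends on the labels only through these data. So, given $\mathcal F_i$, the labels in $H_i$ are independent and uniform on $(0,y_{i-1})$.

The set $H_i$ contains $X_i$ and exactly $r_i-1$ of her neighbors. Consequently, given $\mathcal F_i$:

- $\theta_i$ is uniform on $(0,1)$;
- $b_i$ is uniform on $\{0,\dots,r_i-1\}$;
- given also $b_i$, the ratio $\theta_i$ is the $(b_i+1)$th smallest of $r_i$ independent uniform variables.

The first fact makes $y_0,\dots,y_\tau$ an initial segment of a Poisson process on $(0,1)$ with intensity $dy/y$. The second gives $\mathbb P[\tau=i\mid\mathcal F_i]=1/r_i$. Hence, for every measurable $g\ge0$,
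$$\mathbb E\sum_{i\le\tau}g(y_i)\le\int_0^1g(y)\frac{dy}y,\qquad\mathbb E\sum_{i\le\tau}\frac1{r_i}=1.\tag{9}$$

*Step 3: The first factor in (8).* Condition on $\tau\ge j$, on $X_0,\dots,X_j$, and on their labels. The other labels then have density proportional to $\prod_{i<j}1/b_i$, which is nondecreasing in each of them. The counts $b_j$ and $r_j-1$ involve only these other labels and are nonincreasing in them.

By Harris's inequality, $b_j$ is stochastically dominated by $\mathrm{Bin}(\Delta,y_j)$, and $r_j-1$ by $\mathrm{Bin}(\Delta,y_{j-1})$. In particular, the path continues past $X_j$ with conditional probability at most $\min(1,\Delta y_j)$. By (9),
$$\mathbb E\tau\le1+\log\Delta,\qquad\mathbb P[\exists j<\tau:\ y_j<\delta/\Delta]\le\delta .$$
Put $t=\delta^{-1/2}$. The bound $r_0\le\Delta+1$, Chebyshev's inequality for the binomial, and (9) give
$$\mathbb P\bigl[\exists j\le\tau:\ r_j>(1+t)(\Delta y_{j-1}+1)\bigr]\le\frac1{t^2}\int_0^1\frac{\Delta\,dy}{(\Delta y+1)^2}\le\delta .$$
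Therefore, with probability at least $1-2\delta$, for all $j\le\tau$,
$$\psi(r_j)/y_{j-1}^2\le2(1+t)^2(1+1/\delta)^2\Delta^2.\tag{10}$$

*Step 4: The second factor in (8).* Condition on $\mathcal F_i$ and on $b_i=b\ge1$, and write $r=r_i$. By the representation of order statistics due to Rényi (1953), $-\log\theta_i$ has the law of $\sum_{l=b+1}^re_l/l$, where the $e_l$ are independent standard exponentials.

Hence $\zeta_i$ has conditional variance at most $4/b$. Its conditional mean is $\chi(b)-\chi(r)$, where
$$\chi(b)=2\sum_{l\le b}\frac1l-\log\psi(b).$$
With $x=1/(b+1)\le1/2$,
$$\chi(b)-\chi(b+1)=\log\frac{1+x}{1-x}-2x\in[0,x^3].$$
So the conditional mean lies in $[0,1/(2b^2)]$. Average over the uniform variable $b_i$ and use (9). The conditional means have expected sum at most $\pi^2/12<1$.

Put $N=2+\log\Delta\ge\mathbb E(\tau+1)$. For all $r\ge1$,
$$\frac{1+\log r}r\le(1+\log N)\Bigl(\frac1r+\frac1N\Bigr).$$
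The conditional variances therefore have expected sum at most
$$4\,\mathbb E\sum_{i\le\tau}\frac{1+\log r_i}{r_i}\le8(1+\log N).$$

The variables $\zeta_i-\mathbb E[\zeta_i\mid\mathcal F_i,b_i]$ are martingale differences. Apply Doob's maximal inequality to their partial sums, and Markov's inequality to the sum of the conditional means. With probability at least $1-2\delta$,
$$\max_j\sum_{i<j}\zeta_i\le\frac1\delta+\sqrt{\frac{8(1+\log N)}\delta}.\tag{11}$$

By (8), (10) and (11), the choice $\Lambda=\Delta^2\exp(C\sqrt{\log\log\Delta})$, with $C$ depending only on $\delta$, gives $\mathbb P[\max_jR_j>\Lambda]\le4\delta$. Substituting into (7) completes the proof. ∎

*Proof of Theorem 4.*

*Part 1.* Lemma 7 with $\Delta=\sqrt n/\log n$ gives $\limsup\mathbb EW/n^2\le8\delta$ for every $\delta$. Thus $\mathbb EW=o(n^2)$, which proves the assertion about weights.

Use the clocks of Section 4. For a non-isolated voter $u$, let $u^*$ be the neighbor with the smallest clock. If $p_{u^*}>p_u$, then $u$ delegates to $u^*$. Competence increases along paths, so
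$$\sum_vw_vp_v-\sum_vp_v\ge\sum_{u:\,d_u\ge1}(p_{u^*}-p_u)_+ .$$
The right side has mean $\kappa n_1$, where $n_1$ counts the non-isolated voters and $\kappa=\mathbb E(Y'-Y)_+>0$ for independent $Y,Y'\sim\mathcal D$. Each term is correlated with at most $(\Delta+1)^2$ terms, so the variance is $o(n^2)$. Given the instance, $\operatorname{Var}L\le W$. Hence
$$L\ge(2\mu-1)n+2\kappa n_1-o_{\mathbb P}(n).$$
This proves do no harm. For the distributions $\mathcal D_t$ of Section 4, $\kappa$ is bounded below independently of $t$. Taking $t$ small proves positive gain.

*Part 2.* Form a clique on $k=\lceil\sqrt n\log n\rceil$ voters. Attach the other voters to it as leaves, with at most $s=\lceil n/k\rceil$ at each member. Condition on the order $c_1,\dots,c_k$ of the clique, from best to worst.

Let $\lambda_i$ be the number of leaves of $c_i$ that are better than $c_i$. Then $\mathbb E\lambda_i\le si/(k+1)$. For $i\ge2$, generate the decision of $c_i$ by first choosing a uniform target among $c_1,\dots,c_{i-1}$. Then, with probability $\lambda_i/(\lambda_i+i-1)$, she *leaks* and delegates to a better leaf instead. Say that $c_1$ leaks if $\lambda_1\ge1$. Each member leaks with probability at most $2s/k$, and the leaks are independent of the targets.

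The chain of targets from any member visits each better member $c_i$ with probability $1/i$. It thus has at most $2+\log k$ members in expectation. So the path of any member ends at the guru $c_1$, except with probability at most
$$2s(2+\log k)/k=O(1/\log n).$$

Each leaf delegates into the clique with probability $1/2$. It follows that $\mathbb Ew_{c_1}\ge(1/2-o(1))n$ for every continuous $\mathcal D$. For large $n$, then, $\mathbb P[\max_vw_v\ge n/4]\ge1/4$, and Lemma 3 applies. ∎

## 7. Discussion

The results depend on several modeling choices.

First, our networks are undirected. Lemma 1 fails for directed networks, where a shallow in-tree can collect all ballots without containing a large star. A directed characterization would need a condition on longer walks.

Second, Definition 1 bounds competences away from $0$ and $1$, as does the positive result of Kahng et al. It also requires one mechanism to work for every approval gap $\alpha$. The necessity in Theorem 1 uses small gaps, and we do not characterize the mechanisms tuned to a single known gap.

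Third, Theorems 2–4 assume independent competences, and Theorem 3 assumes symmetry of either the network or the noise. Without symmetry, the first sum in (6) measures the additional risk that the voters with the most expected weight share an error.

Fourth, Theorem 4 locates its threshold only up to logarithmic factors. The networks in its second part satisfy condition (a), so they are safe whenever each voter keeps a fixed positive chance of voting. An exact characterization for universal delegation must therefore involve more than stars.

Finally, our guarantees are asymptotic and our voters are not strategic. Within these limits, the results tell a platform designer what to look for. Provided that voters sometimes vote themselves, a well-connected voter is dangerous only when many of her acquaintances have few other people to turn to.
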